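\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sn}{\mathord{\sim}}
\newcommand{\Nf}{\mathsf{N4}^{\bot}}
\newcommand{\Nt}{\mathsf{N3}^{\bot}}
\newcommand{\Sf}{\mathsf{S4}}
\newcommand{\BS}{\mathsf{BS4}}
\newcommand{\NS}{\mathsf{NS4}}
\newcommand{\Grz}{\mathsf{Grz}}
\newcommand{\RG}{\mathsf{RGrz}}
\newcommand{\NG}{\mathsf{NGrz}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Tb}{\mathrm{T}_{\mathbf{B}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\GB}{\mathcal{G}(\mathbf{B})}
\newcommand{\RT}{\mathcal{R}(\mathbf{T})}
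\newcommand{\Lg}{\mathrm{L}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\Vch}{V_{\mathrm{ch}}}
\newcommand{\Vcl}{V_{\mathrm{cl}}}
\newcommand{\VN}{V_{\mathsf{N}}}
\newcommand{\VB}{V_{\mathsf{B}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The Blok--Esakia Theorem with Strong Negation]{The Blok--Esakia Theorem for Logics with Strong Negation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the lattice of extensions of Nelson's logic $\Nt$ is isomorphic to the lattice of normal extensions of a classical modal logic lying between $\Sf$ and $\Grz$. The isomorphism is induced by the G\"odel--Tarski translation, with $\sn p$ read as $\Box\neg p$. For the paraconsistent logic $\Nf$ there is no such isomorphism, even an abstract one, over any extension of $\Sf$ or of the Belnapian system $\BS$. The theorem is restored when the falsity condition for necessity is replaced by $\sn\Box p\leftrightarrow\Box\sn p$. Every $\Nf$-extension then has a least and a greatest modal companion, and the greatest companions are exactly the extensions of a Grzegorczyk logic that are closed under one additional rule. Over each of the three modal bases, least companions inherit decidability, the finite model property and Kripke completeness.
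\end{abstract}

\maketitle

\textbf{Keywords:} algebraic logic, strong negation, modal companion, Blok--Esakia theorem, twist-structure, rough set.

\section{Introduction}

The theory of modal companions rests on two results. The first is the theorem of Blok \cite{Blok} and Esakia \cite{Es76}: besides its least companion \cite{DL}, every superintuitionistic logic has a greatest one, and passing to it is an isomorphism onto the lattice of normal extensions of Grzegorczyk's logic $\Grz$. The second is Zakharyaschev's preservation theorem \cite{Z89}: least companions inherit decidability, the finite model property and, as Dummett and Lemmon had conjectured, Kripke completeness. See \cite{CZ92} for a survey.

We seek both results for Nelson's constructive logic $\Nt$ \cite{Nelson} and its paraconsistent version $\Nf$. In the models of these logics a formula is verified and falsified independently. It may be neither true nor false at a world (a \emph{gap}), and in the case of $\Nf$ it may be both (a \emph{glut}). The lattices of their extensions are studied in \cite{Kracht,Od}. In particular, Kracht \cite{Kracht} proved preservation theorems for the passage from a superintuitionistic logic to its least extension by strong negation.

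Odintsov and Wansing \cite{OW} embedded $\Nf$ into a Belnapian modal logic $\BS$ by a translation $\Tb$ extending that of G\"odel and Tarski. Another modal embedding of Nelson's paraconsistent logic is due to Fitting \cite{Fitting}. Vishneva and Odintsov \cite{VO} found companions over $\BS$ for the special extensions of $\Nf$. Anishchenko \cite{An} found them for a much larger class, which contains all $\Nt$-extensions, and showed that a continuum of $\Nf$-extensions have none. Those results concern the existence of companions. The paper \cite{An} ends by asking about greatest companions and about the lattice structure.

In this paper we keep the translation $\Tb$ and vary the modal base. We use $\BS$, the classical logic $\Sf$ (which amounts to $\BS+\{\sn p\leftrightarrow\neg p\}$), and a system $\NS$ in which strong negation commutes with $\Box$. We prove the following.
\begin{enumerate}[1.]
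\item The lattice of $\Nt$-extensions is isomorphic to the lattice of normal extensions of a classical logic $\RG$, and the isomorphism sends each logic to its greatest companion over $\Sf$ (Theorem~\ref{BE3}). The finite frames of $\RG$ are the partial orders in which some maximal points are doubled. A doubled point stands for a maximal world that admits gaps.
\item Over $\NS$, every $\Nf$-extension has a least and a greatest companion, and there is a Blok--Esakia isomorphism for the whole lattice of $\Nf$-extensions (Theorem~\ref{BE4}). Its range is described by one rule, and we determine exactly when the rule is redundant (Theorem~\ref{norule}).
\item Zakharyaschev's preservation theorem holds over all three bases (Theorem~\ref{transfer}).
\item The change of base in item 2 is necessary. No extension of $\BS$ has the same lattice of extensions as $\Nf$ (Theorem~\ref{nogo}).
\end{enumerate}

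Several ingredients have predecessors. That the rough sets of a quasi-order form a Nelson algebra, and the description of its filter, are due to J\"arvinen, Radeleczki and Pagliani \cite{JR,JPR}; Proposition~\ref{rough} extends this to all topological Boolean algebras. Lemma~\ref{blok} is an effective version of Blok's lemma (see \cite{Str}) that allows proper final clusters. Lemma~\ref{blow} uses the familiar device of expanding points into clusters. For other approaches to Blok--Esakia theorems see \cite{Alm,BC}, for logics with bounded clusters see \cite{GM}, and for a modal logic with a similar interaction of $\sn$ and $\Box$ cf.~\cite{KW}.

Section~2 introduces the logics and their semantics. Section~3 compares the algebraic models on the two sides and constructs translations from modal formulas back into Nelson's language. The four results are derived in Section~4.

\section{Preliminaries}

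We assume the basics of universal algebra \cite{BS} and of modal logic \cite{CZ}.

\subsection{Logics}

Let $\mathcal L_i=\{\wedge,\vee,\to,\bot\}$, $\mathcal L_\sim=\mathcal L_i\cup\{\sn\}$ and $\mathcal L^\Box=\mathcal L_i\cup\{\Box\}$. We abbreviate $\neg\varphi:=\varphi\to\bot$, $\Diamond\varphi:=\neg\Box\neg\varphi$ and
\[
\gl(\varphi):=\varphi\wedge\sn\varphi,\qquad \delta(\varphi):=\Box\varphi\vee\Box\neg\varphi .
\]
Logics are closed under substitution and modus ponens, and modal logics also under the monotonicity rules for their modalities. We write $\E L$ for the lattice of extensions of $L$, and $L+X$ for the least extension containing $X$.

The logic $\Nf$ is given in $\mathcal L_\sim$ by the intuitionistic axioms and the \emph{strong negation axioms}
\begin{gather*}
\sn(p\vee q)\leftrightarrow(\sn p\wedge\sn q),\qquad \sn(p\wedge q)\leftrightarrow(\sn p\vee\sn q),\\
\sn(p\to q)\leftrightarrow(p\wedge\sn q),\qquad \sn\sn p\leftrightarrow p,\qquad \sn\bot .
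\end{gather*}
Further, $\Nt:=\Nf+\{\neg\gl(p)\}$.

A \emph{base} is one of three modal logics. The first is $\Sf$, in $\mathcal L^\Box$. The second is $\BS$ \cite{OW}, which also has $\sn$ and a primitive $\Diamond$; we need only its semantics, recalled below. The third is $\NS$, given in $\mathcal L^\Box\cup\{\sn\}$ by the axioms of $\Sf$, the strong negation axioms and
\[
\sn\Box p\leftrightarrow\Box\sn p .
\]
Let $\mathit{grz}:=\Box(\Box(p\to\Box p)\to p)\to p$. We put $\Grz:=\Sf+\{\mathit{grz}\}$, $\NG:=\NS+\{\mathit{grz}\}$ and
\[
\RG:=\Sf+\bigl\{\,\Box\Diamond\Box p\to\mathit{grz},\ \ \neg\Box\bigl(\Diamond(p\wedge q)\wedge\Diamond(p\wedge\neg q)\wedge\Diamond\neg p\bigr)\bigr\}.
\]

\subsection{Algebraic semantics}

Let $\bA$ be a Heyting algebra with bounds $0,1$, and put $u^*:=u\to0$. An element $u$ is \emph{dense} if $u^*=0$; the dense elements are those of the form $u\vee u^*$. Given a filter $\nabla$ containing the dense elements and an ideal $\Delta$, the \emph{Nelson structure} $Tw(\bA,\nabla,\Delta)$ consists of the pairs $(a,b)$ with $a\vee b\in\nabla$ and $a\wedge b\in\Delta$. Its operations are $\bot=(0,1)$ and
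\begin{align*}
(a,b)\wedge(c,d)&=(a\wedge c,b\vee d),&(a,b)\vee(c,d)&=(a\vee c,b\wedge d),\\
(a,b)\to(c,d)&=(a\to c,a\wedge d),&\sn(a,b)&=(b,a).
\end{align*}
A formula is \emph{valid} in a structure $\cA$ if the first component $\pi_1$ of its value is always $1$. The set of valid formulas is $\Lg\cA$, and $\cA$ is a \emph{proper model} of $\Lg\cA$. We use the following facts from \cite{Od}.
\begin{enumerate}[(T1)]
\item Every set of pairs that is closed under these operations and projects onto $\bA$ has the form $Tw(\bA,\nabla,\Delta)$. The sets $\nabla$ and $\Delta$ are recovered as the sets of all $a\vee b$ and of all $a\wedge b$ for its members $(a,b)$. Hence a homomorphism $\eta$ of $\bA$ maps $Tw(\bA,\nabla,\Delta)$ onto $Tw(\eta\bA,\eta\nabla,\eta\Delta)$.
\item The logics $\Lg\cA$ are exactly the members of $\E\Nf$. The models of $\Nt$ are those with $\Delta=\{0\}$.
\end{enumerate}

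A \emph{topological Boolean algebra} (TBA) is a Boolean algebra $\bB$ with an interior operator $\Box$. Its open elements form a Heyting algebra $\GB$ with implication $\Box(u\to v)$. Thus $u^*=\Box\neg u$, where $\neg$ is the Boolean complement, and $\delta(c)^*=\Box(\Diamond c\wedge\Diamond\neg c)$ for $c\in\bB$. We regard every TBA as a field of subsets of a quasi-ordered set, with the usual $\Box$. A point $x$ \emph{sees} $y$ if $x\le y$, and sees a set $a$ if $x\in\Diamond a$. If two valuations agree on an open set, then so do their values on every formula.

If $\bA$ is a Heyting algebra of upsets of a poset, the field $s(\bA)$ generated by $\bA$ is a TBA with $\mathcal G(s(\bA))=\bA$ and $s(\bA)\models\Grz$. Every $\bA$ is an algebra of upsets of its poset of prime filters, and in that poset every point of $z\in s(\bA)$ sees a maximal point of $z$ \cite{Es19}. In a TBA validating $\Grz$, all the elements $\delta(c)$ are dense.

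For a TBA $\bB$ with a filter $F$ and an ideal $I$, form $Tw(\bB,F,I)$ over the Boolean reduct. It is called
\begin{itemize}
\item a \emph{$\BS$-structure} if $F$ is closed under $\Box$ and $I$ under $\Diamond$, with the operations $\Box(a,b)=(\Box a,\Diamond b)$ and $\Diamond(a,b)=(\Diamond a,\Box b)$;
\item an \emph{$\Sf$-structure} if $F=\{1\}$ and $I=\{0\}$; this $\BS$-structure is a copy of $\bB$ in which $\sn$ coincides with $\neg$;
\item an \emph{$\NS$-structure} if $F$ is closed under $\Box$ and contains every $\delta(a)$, with the operation $\Box(a,b)=(\Box a,\Box b)$.
\end{itemize}
The last operation is well defined because
\begin{equation}\label{box}
\Box a\vee\Box b\ge\delta(a)\wedge\Box(a\vee b),\qquad \Box a\wedge\Box b\le a\wedge b .
\end{equation}

\begin{lemma}
For each base $\Lambda$, the logics of $\Lambda$-structures are exactly the members of $\E\Lambda$.
\end{lemma}

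\begin{proof}
For $\Sf$ this is classical, and for $\BS$ see \cite{OW,OL}. Soundness for $\NS$ is a direct check. Let $M\in\E\NS$. The formulas modulo provable equivalence in $M$ form a TBA $\bB$. By the axioms for $\sn$, the map $\varphi\mapsto([\varphi],[\sn\varphi])$ respects the operations, including $\Box(a,b)=(\Box a,\Box b)$. By (T1) its range is some $Tw(\bB,F,I)$. Applying $\Box$ to $(a,0)$ for $a\in F$, and to $(a,\neg a)$ for any $a$, shows that this is an $\NS$-structure. Its valuations are induced by substitutions, so its logic is $M$.
\end{proof}

A \emph{Nelson frame} is a poset $W$ with a set $C$ of maximal points and an upset $O$. Its structure is $Tw(\mathrm{Up}\,W,\up C,\dn O)$, where $\up$ and $\dn$ denote principal filters and ideals. So gaps are forbidden on $C$ and gluts are allowed on $O$. A \emph{$\Lambda$-frame} is a quasi-ordered set $W$ with subsets $C,O$ such that $Tw(2^W,\up C,\dn O)$ is a $\Lambda$-structure. For $\Sf$ this is an ordinary frame. For $\BS$ it means that $C$ is an upset and $O$ is a downset. For $\NS$ it means that every point of $C$ sees only itself.

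A logic is \emph{Kripke complete} if it is the logic of a class of frames, and has the \emph{finite model property} if it is the logic of a class of finite frames. Every finite structure is isomorphic to that of a finite frame.

\begin{lemma}\label{rgrz}
$\RG$ is the logic of the finite frames whose non-final clusters are singletons and whose final clusters have at most two points. In particular, $\RG\subseteq\Grz$.
\end{lemma}

\begin{proof}
A finite frame validates the second axiom exactly when its final clusters have at most two points. If $x$ lies in a proper non-final cluster, making $p$ false only at $x$ refutes the first axiom. Suppose that there is no such cluster, that $\Box\Diamond\Box p$ holds at $x$ and that $p$ fails at $x$. Choose a maximal $y\ge x$ at which $p$ fails. Its cluster is not final, so it is $\{y\}$. Then $\Box(p\to\Box p)$ holds at $y$, and hence $\mathit{grz}$ holds at $x$.

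It remains to prove the finite model property. An admissible set $Y$ of a general frame is \emph{cofinal} if every point seen from $Y$ sees $Y$. An extension of $\Sf$ whose general frames are closed under restriction to cofinal sets has the finite model property (\cite{Z96}; \cite[Section~11.3]{CZ}). If one of our axioms fails at a point of such a restriction, it fails at the same point of the whole frame once $p$ is made true outside $Y$. So the theorem applies.
\end{proof}

\subsection{The translation and modal companions}

The translation $\Tb$ commutes with $\wedge,\vee,\bot$, fixes $\sn\bot$, and satisfies
\begin{align*}
\Tb p&=\Box p,&\Tb(\varphi\to\psi)&=\Box(\Tb\varphi\to\Tb\psi),\\
\Tb\sn p&=\Box\sn p,&\Tb\sn(\varphi\to\psi)&=\Tb\varphi\wedge\Tb\sn\psi,\\
\Tb\sn\sn\varphi&=\Tb\varphi,&\Tb\sn(\varphi\wedge\psi)&=\Tb\sn\varphi\vee\Tb\sn\psi,\\
&&\Tb\sn(\varphi\vee\psi)&=\Tb\sn\varphi\wedge\Tb\sn\psi .
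\end{align*}
Over $\Sf$ we read $\sn$ as $\neg$ in the result. For $M\in\E\Lambda$ and $L\in\E\Nf$ put
\[
\rho M:=\{\varphi\mid\Tb\varphi\in M\},\qquad \tau_\Lambda L:=\Lambda+\{\Tb\varphi\mid\varphi\in L\}.
\]
We call $M$ a \emph{$\Lambda$-companion} of $L$ if $\rho M=L$. If $L$ has a $\Lambda$-companion, then $\tau_\Lambda L$ is the least one. The companions of \cite{An,VO} are the $\BS$-companions. The $\Sf$-companions correspond to those among them that contain $\sn p\leftrightarrow\neg p$.

\section{Algebraic observations}

\subsection{From modal structures to Nelson structures}

Fix a $\Lambda$-structure $\bT=Tw(\bB,F,I)$. Let $\nabla_{\bT}$ be the filter of $\GB$ generated by $F\cap\GB$ and all the elements $\delta(a)$, and let $\Delta_{\bT}:=I\cap\GB$. The filter contains the dense elements, since $u\vee u^*=\delta(u)$ for open $u$. Put
\[
\RT:=Tw(\GB,\nabla_{\bT},\Delta_{\bT}),\qquad P(\bT):=\{(\Box a,\Box b)\mid(a,b)\in\bT\}.
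\]

\begin{proposition}\label{rough}
$P(\bT)$ generates $\RT$. If $\Lambda$ is $\Sf$ or $\NS$, then $P(\bT)=\RT$.
\end{proposition}

\begin{proof}
By \eqref{box}, $P(\bT)\subseteq\RT$. The set $P(\bT)$ contains all pairs $(\Box a,\Box\neg a)$, as well as $(d,0)$ for open $d\in F$ and $(e,1)$ for open $e\in I$. So the first claim follows from (T1). For $\NS$ we have $\nabla_{\bT}=F\cap\GB$, and both sets consist of the fixed points of $\Box$ in $\bT$.

Let $\Lambda=\Sf$. Say that $c$ \emph{splits} an open set $w$ if every point of $w$ sees both $c$ and $\neg c$. For example, $a$ splits $\delta(a)^*$. Suppose that $c_i$ splits $w_i=d_i^*$ for $i=1,2$. Then $(w_1\wedge c_1)\vee(\neg w_1\wedge c_2)$ splits $w_1\vee w_2$, because a point of $w_2$ either sees $w_1$ or sees only points outside $w_1$. The same element splits $(d_1\wedge d_2)^*$, which lies below $\Diamond(w_1\vee w_2)$. Hence $d^*$ is split for every $d\in\nabla_{\bT}$.

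Now let $(u,v)\in\RT$, so that $u\wedge v=0$, and let $c_0$ split $w=(u\vee v)^*$. Put
\[
c:=u\vee(w\wedge c_0)\vee(\neg v\wedge\neg w\wedge\neg\Diamond u).
\]
Clearly $u\le\Box c$ and $v\le\Box\neg c$. A point that sees $w$ sees both $c$ and $\neg c$. Let $x$ not see $w$; then it sees $u$ or $v$. If $x\notin u$, then either $x$ sees $v$, or $x\in\Diamond u$ and so $x\notin c$. If $x\notin v$, then either $x$ sees $u$, or $x\in c$. Therefore $(u,v)=(\Box c,\Box\neg c)$.
\end{proof}

In particular, for an $\Sf$-structure $\nabla_{\bT}=\{\delta(c)\mid c\in\bB\}$.

\begin{proposition}\label{top}\hfill
\begin{enumerate}[1.]
\item If $\RT\models\varphi$, then $\bT\models\Tb\varphi$. The converse holds if $\Lambda$ is $\Sf$ or $\NS$.
\item For every base and every $L\in\E\Nf$, $\bT\models\tau_\Lambda L$ if and only if $\RT\models L$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a valuation $v$ in $\bT$, define a valuation in $\RT$ by $v'(p)=(\Box\pi_1v(p),\Box\pi_2v(p))$. Induction on $\varphi$ gives
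\[
v'(\varphi)=(\pi_1v(\Tb\varphi),\ \pi_1v(\Tb\sn\varphi)).
\]
So $\bT\models\Tb\varphi$ exactly when $\varphi$ is true under all valuations of the variables in $P(\bT)$. Now apply Proposition~\ref{rough}, using for item 2 that $L$ is closed under substitution.
\end{proof}

\begin{lemma}\label{frames}
If $\bT$ is the structure of a $\Lambda$-frame, then $\RT$ is isomorphic to the structure of a Nelson frame.
\end{lemma}

\begin{proof}
Let the frame be $(W,C,O)$, let $K$ be the upset of points that see only themselves, and let $Y=K^*$. By Zorn's lemma there is a maximal pair of disjoint sets $c,c'\subseteq Y$ such that every point of $c\cup c'$ sees both. Suppose that some $x\in Y$ does not see $c\cup c'$. Above $x$ there is a proper cluster or an infinite ascending chain, and dividing its points between $c$ and $c'$ (alternately along the chain) enlarges the pair. So there is no such $x$, and $c$ splits $Y$.

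It follows that $\delta(c)\cap\delta(K)\subseteq K$. As every $\delta(a)$ contains $K$, we get $\nabla_{\bT}=\up(C\cap K)$. Also $\Delta_{\bT}=\dn\Box O$. It remains to collapse the clusters of $W$.
\end{proof}

\subsection{From Nelson structures to modal structures}

\begin{definition}
An $\Sf$-structure is \emph{tight} if it validates $\RG$. An $\NS$-structure $Tw(\bB,F,I)$ is \emph{tight} if $\bB\models\Grz$ and every element of $I$ lies below an open element of $I$.
\end{definition}

\begin{proposition}\label{exist}
Every Nelson structure $\cA$ is isomorphic to $\RT$ for a tight $\NS$-structure $\bT$. If $\cA\models\Nt$, this also holds for a tight $\Sf$-structure. In both cases $\bT$ can be taken finite if $\cA$ is finite.
\end{proposition}

\begin{proof}
Let $\cA=Tw(\bA,\nabla,\Delta)$. For $\NS$ take $\bB=s(\bA)$, $F=\{a\mid\Box a\in\nabla\}$, and the ideal $I$ generated by $\Delta$. Each $\delta(a)$ is dense and so belongs to $F$. Evidently $\RT=\cA$.

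Now let $\Delta=\{0\}$, and let $W$ be the poset of prime filters of $\bA$. For each maximal $x\in W$ lying outside some $d\in\nabla$, add a new point $x'$ forming a cluster with $x$. For $z\subseteq W$, let $\hat z$ be $z$ together with the twins of its points. For $d\in\nabla$, let $c_d$ be the set of new points $x'$ with $x\notin d$. Let $\bB$ consist of the sets
\begin{equation}\label{form}
a=(\hat y\cap c_d)\cup(\hat z\setminus c_d),\qquad y,z\in s(\bA),\ d\in\nabla .
\end{equation}
Since $c_d=c_{d\wedge d'}\setminus\hat d$, any two such sets can be written with the same $d$. So $\bB$ is a field of sets. Every point of $W$ sees a maximal one, and therefore
\[
\Diamond a=\bigl(\Diamond(\Box y\wedge d^*)\vee\Diamond z\bigr)^{\wedge}.
\]
Thus $\bB$ is a TBA, and $u\mapsto\hat u$ identifies $\bA$ with $\GB$.

The set $a$ agrees with $\hat z$ on $\hat d$, so $\delta(a)\ge d\wedge\delta(z)\in\nabla$. Conversely, $\delta(c_d)=d^{**}$ and $d=d^{**}\wedge\delta(d)$. Hence $\nabla_{\bT}=\nabla$ for the $\Sf$-structure $\bT$ over $\bB$.

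The second axiom of $\RG$ holds because every point sees a final cluster with at most two points. For the first, let $\neg p$ have the value \eqref{form}, and let $x\in a$ satisfy $\Box\Diamond\Box p$. No final cluster above $x$ meets $a$. So $x\in z$, and we may take a maximal point $m\ge x$ of $z$. Then $m\in a$, the cluster of $m$ is not final, and $m$ sees no other point of $a$. So $m$ satisfies $\Box(p\to\Box p)\wedge\neg p$, and $\mathit{grz}$ holds at $x$.
\end{proof}

\subsection{Realising boxed formulas}

We now characterise, by intuitionistic formulas, the tuples of open elements that can be the values of given boxed formulas.

For every $\theta(\bar y)$ in $\mathcal L^\Box$ one can compute $\theta^\flat(\bar y)$ in $\mathcal L_i$ such that, for open $\bar e$, the value of $\theta^\flat(\bar e)$ in $\GB$ is $\Box\theta(\bar e)$. Indeed, working from the innermost boxes outwards, put the formula under each box in conjunctive normal form. Then use that $\Box(\bigwedge e_i\to\bigvee e_j)$ is an implication of $\GB$.

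Fix a finite set $X$ of variables and a set $\Sigma=\{\Box\psi_1,\dots,\Box\psi_m\}$ of $\mathcal L^\Box$-formulas in $X$ that contains all boxed subformulas of its members. A \emph{type} is a set $S\subseteq\{1,\dots,m\}$, and an \emph{assignment} is a map $t\colon X\to\{0,1\}$. Let $\psi_j[S,t]$ be the classical truth value of $\psi_j$ when the variables are evaluated by $t$ and an outermost boxed subformula $\Box\psi_k$ counts as true exactly if $k\in S$. We say that $t$ \emph{fits} $S$ if $\psi_j[S,t]=1$ for all $j\in S$. Let $[t]$ be the conjunction of literals describing $t$.

Let $\bar u=(u_1,\dots,u_m)$ be open elements of a TBA. The type of a point is $S(x):=\{j\mid x\in u_j\}$, and it increases along $\le$. The points of type $S$ form the element
\[
Z_S:=\bigwedge_{j\in S}u_j\wedge\bigwedge_{j\notin S}\neg u_j .
\]
A valuation $v$ gives an assignment $t_v(x)$ at each point. It \emph{realises $\bar u$ on} an open set $h$ if $v(\Box\psi_j)\wedge h=u_j\wedge h$ for all $j$. We omit ``on $h$'' when $h=1$.

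\begin{lemma}\label{truth}
A valuation $v$ realises $\bar u$ on $h$ if and only if for all $x\in h$:
\begin{enumerate}[\rm(R1)]
\item $t_v(x)$ fits $S(x)$;
\item for every $j\notin S(x)$, $x$ sees a point $y$ with $\psi_j[S(y),t_v(y)]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the boxed subformulas of $\psi_j$ have the prescribed values on $h$. Then $\psi_j$ is true at $y\in h$ exactly when $\psi_j[S(y),t_v(y)]=1$. As $u_j$ and $h$ are open, the instances of (R1) and (R2) for $j$ say precisely that $v(\Box\psi_j)\wedge h=u_j\wedge h$. Both directions follow, the ``if'' part by induction on the length of $\psi_j$.
\end{proof}

Regard the $u_j$ also as variables. Put $\alpha_\Sigma(\bar u):=\theta^\flat$, where $\theta$ is the conjunction of the formulas $\neg Z_S$, for the types $S$ that no assignment fits, and of the formulas
\[
\neg u_j\to\Diamond\bigvee\{Z_S\mid\psi_j[S,t]=0\text{ for some $t$ fitting }S\},\qquad j\le m .
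\]

\begin{lemma}\label{blow}\hfill
\begin{enumerate}[1.]
\item If $\bar u$ is realised in a TBA, then $\alpha_\Sigma(\bar u)=1$.
\item Let $\bA$ be a Heyting algebra of upsets of a poset $W$, and let $\alpha_\Sigma(\bar u)=1$ in $\bA$. Quasi-order $W':=\{(x,t)\mid t\text{ fits }S(x)\}$ by the first coordinate. Identify each subset of $W$ with its preimage in $W'$, and put $v(p):=\{(x,t)\mid t(p)=1\}$. Then:
\begin{enumerate}[\rm(a)]
\item the field $\bB$ generated by $\bA$ and the sets $v(p)$ is a TBA with $\GB=\bA$, and $v$ realises $\bar u$;
\item the clusters within $d_0:=\bigwedge_{p\in X}\delta(v(p))$ are singletons, and for every $a\in\bB$ there is a dense $e\in\bA$ with $\delta(a)\ge d_0\wedge e$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is immediate from Lemma~\ref{truth}.

2. The first group of conjuncts makes the projection $W'\to W$ surjective. Condition (R1) holds by construction, and the second group gives (R2). Let $Y_t\in s(\bA)$ be the union of the $Z_S$ such that $t$ fits $S$. Every $a\in\bB$ has the form $\bigvee_t(z_t\wedge v[t])$ with $z_t\in s(\bA)$, and then
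\[
\Box a=\Box\bigwedge_t(Y_t\to z_t)\in\bA .
\]
This proves (a). All points of a cluster within $d_0$ carry the same assignment, so the cluster is a singleton. Consequently $a$ agrees on $d_0$ with $z=\bigvee_t(Y_t\wedge z_t)\in s(\bA)$, and we may take $e=\delta(z)$.
\end{proof}

The next lemma realises $\bar u$ without enlarging the algebra.

\begin{lemma}\label{blok}
From $\Sigma$ one can compute an $\mathcal L_i$-formula $\beta_\Sigma(\bar u,\bar z,w)$ with the following properties in every TBA $\bB$.
\begin{enumerate}[1.]
\item For all open $\bar u,\bar z$ and all $c\in\bB$, some valuation in $\bB$ realises $\bar u$ on $h:=\beta_\Sigma(\bar u,\bar z,\delta(c)^*)$.
\item If $\bB\models\RG$ and $\bar u$ is realised in $\bB$, then $\beta_\Sigma(\bar u,\bar z,\delta(c)^*)=1$ for some open $\bar z$ and some $c\in\bB$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{label} is a pair $(S,U)$, where $U$ consists of one or two assignments fitting the type $S$. For each label take a variable $z_{S,U}$, and put $Q_{S,U}:=Z_S\wedge z_{S,U}$. Let $\beta_\Sigma:=\theta^\flat$, where $\theta$ is the conjunction of
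\begin{enumerate}[(i)]
\item $\neg Z_S$, for the types that no assignment fits;
\item $\neg(Q_{S,U}\wedge Q_{S',U'})$, for distinct labels;
\item $Q_{S,U}\to(\Box Q_{S,U}\wedge w)$, for the labels with $|U|=2$;
\item $\neg u_j\to\Diamond\bigvee\{Q_{S,U}\mid\psi_j[S,t]=0\text{ for some }t\in U\}$, for $j\le m$.
\end{enumerate}
Order the assignments linearly.

1. We prescribe an assignment at each point of $h$. On $Q_{S,\{t\}}$ use $t$. On $Q_{S,\{t,t'\}}$ with $t<t'$, use $t$ inside $c$ and $t'$ outside $c$. On the rest of $Z_S$ use the first assignment fitting $S$. Outside $h$ make all variables false. By (i) and (ii) this defines a valuation in $\bB$, and (R1) holds. A point of $h\wedge Q_{S,U}$ sees a point of type $S$ with any given assignment from $U$. This is trivial if $|U|=1$. If $|U|=2$, it follows from (iii), as $c$ splits $\delta(c)^*$. So (iv) gives (R2).

2. Let $v$ realise $\bar u$, and write $[t]$ for $v[t]$. For $U=\{t,t'\}$ with $t<t'$ put
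\[
N_U:=\Box\bigl(([t]\vee[t'])\wedge\Diamond[t]\wedge\Diamond[t']\bigr).
\]
The sets $N_U$ are open and pairwise disjoint. Two points of $N_U$ with the same assignment are bisimilar, and every point of $N_U$ sees both assignments. Hence all points of $N_U$ have the same type.

For arbitrary $S$ define $z_{S,\{t\}}:=\Box(Z_S\to[t])$, and $z_{S,U}:=N_U$ if $|U|=2$. In both cases:
\begin{equation}\label{exact}
\text{if }x\in Z_S\wedge z_{S,U},\text{ then }U=\{t_v(y)\mid y\ge x,\ y\in Z_S\}.
\end{equation}
By (R1), $(S,U)$ is therefore a label whenever $Z_S\wedge z_{S,U}\ne0$. Condition (i) follows from (R1), and (ii) from \eqref{exact}. Let $c$ be the join of the elements $N_U\wedge[\min U]$. It splits every $N_U$, so $N_U\le\delta(c)^*$. Since $Z_S\wedge N_U$ is $0$ or $N_U$, we get (iii).

For (iv) we need the inequality
\begin{equation}\label{star}
Z_S\le\Diamond\Bigl(Z_S\wedge\bigvee_{1\le|U|\le2}z_{S,U}\Bigr).
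\end{equation}
It is expressed by a modal formula, so by Lemma~\ref{rgrz} it suffices to check it on the finite frames described there, for an arbitrary set $Z_S$. Above a given point of $Z_S$, take a maximal cluster meeting $Z_S$. If its points in $Z_S$ share an assignment $t$, they belong to $z_{S,\{t\}}$. Otherwise it is a final two-element cluster, contained in $Z_S\wedge N_U$ for some $U$. This proves \eqref{star}.

Let $x\notin u_j$. Among the types that omit $j$ and occur above $x$, choose a maximal one $S$. By \eqref{star}, $x$ sees a point $y$ of some $Q_{S,U}$. As $y\notin u_j$, it sees a point $y'$ at which $\psi_j$ is false. The type of $y'$ contains $S$ and omits $j$, so it equals $S$. Thus $\psi_j[S,t_v(y')]=0$, and $t_v(y')\in U$ by \eqref{exact}. This is (iv).
\end{proof}

\subsection{Preserving the truth}

Let $\varphi(p_1,\dots,p_n)$ be a formula of the base $\Lambda$. For $\BS$ and $\NS$, let $X$ consist of variables $p_i^+,p_i^-$ standing for the two components of $p_i$. The first component of $\varphi$ is then given by a computable $\mathcal L^\Box$-formula $\varphi^+$ in $X$. Put
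\[
f:=\bigwedge_i(p_i^+\vee p_i^-),\qquad g:=\bigvee_i(p_i^+\wedge p_i^-).
\]
For $\Sf$ put $X:=\{p_1,\dots,p_n\}$, $\varphi^+:=\varphi$, $f:=\neg\bot$ and $g:=\bot$.

Call a valuation $v$ of $X$ in $\bB$ \emph{legal} for $\bT=Tw(\bB,F,I)$ if $v(f)\in F$ and $v(g)\in I$. Then $\bT\models\varphi$ exactly when $v(\Box\varphi^+)=1$ for all legal $v$.

Below, $u_\psi$ is the variable attached to $\Box\psi\in\Sigma$, and $q,r$ are new variables. In $Tw(\bA,\nabla,\Delta)$, the first components of $u_\psi$, $q\vee\sn q$ and $\gl(r)$ range independently over $\bA$, $\nabla$ and $\Delta$.

\begin{proposition}\label{tau}
For every base $\Lambda$ and every formula $\varphi$ of $\Lambda$, one can compute an $\mathcal L_\sim$-formula $\varphi^\tau$ with the following properties.
\begin{enumerate}[1.]
\item If a $\Lambda$-structure $\bT$ refutes $\varphi$, then $\RT$ refutes $\varphi^\tau$.
\item If a Nelson structure $\cA$ refutes $\varphi^\tau$, then $\varphi$ is refuted by a $\Lambda$-structure $\bT$ such that $\RT$ embeds in a homomorphic image of $\cA$. If $\cA$ is the structure of a (finite) frame, so is a suitable $\bT$.
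\end{enumerate}
\end{proposition}

\begin{proof}
Let $\kappa:=f\wedge\bigwedge_{p\in X}\delta(p)$. Let $\gamma:=\Diamond g$ for $\BS$, and $\gamma:=g$ otherwise. Let $\Sigma$ consist of the boxed subformulas of $\Box\varphi^+$, $\Box\kappa$ and $\Box\gamma$. Define
\[
\varphi^\tau:=\bigl[\alpha_\Sigma(\bar u)\wedge((q\vee\sn q)\to u_\kappa)\wedge(u_\gamma\to\gl(r))\bigr]\to u_{\varphi^+}.
\]

1. Take a legal $v$ with $v(\Box\varphi^+)\ne1$, and put $u_\psi:=v(\Box\psi)$. Then $u_\kappa\in\nabla_{\bT}$ and $u_\gamma\in\Delta_{\bT}$, and $\alpha_\Sigma(\bar u)=1$ by Lemma~\ref{blow}. So the premise of $\varphi^\tau$ can be made true while its conclusion is not.

2. Let $\cA=Tw(\bA,\nabla,\Delta)$, and let $h$ be the first component of the premise under a refuting valuation. After factoring $\bA$ by $\up h$ we may assume, by (T1), that
\[
\alpha_\Sigma(\bar u)=1,\qquad u_\kappa\in\nabla,\qquad u_\gamma\in\Delta,\qquad u_{\varphi^+}\ne1 .
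\]
Take $W'$, $\bB$ and $v$ from Lemma~\ref{blow}, and put $I:=\dn v(\gamma)$. Let $F$ be the filter generated by $v(\Box f)$, together with all the $\delta(a)$ in the case of $\NS$. Then $\bT:=Tw(\bB,F,I)$ is a $\Lambda$-structure, and $v$ is legal and refutes $\varphi$.

The filter $\nabla_{\bT}$ is generated by $v(\Box f)$ and the $\delta(a)$. Since $u_\kappa\le v(\Box f)\wedge d_0$, Lemma~\ref{blow} gives $\nabla_{\bT}\subseteq\nabla$. Also $\Delta_{\bT}=\dn u_\gamma\subseteq\Delta$. So $\RT$ is a subalgebra of $\cA$.

Suppose that $\cA$ comes from a frame $(W,C,O)$. Factoring amounts to restricting the frame to the upset $h$, after which $C\subseteq u_\kappa$ and $u_\gamma\subseteq O$. Build $W'$ over this $W$; it is finite if $W$ is. Put $O':=v(\gamma)$. Put $C':=C$ for $\NS$, and $C':=v(\Box f)$ otherwise. As $C\subseteq d_0$, each point of $C$ sees only itself in $W'$. So $(W',C',O')$ is a $\Lambda$-frame, and $v$ is legal for its structure $\bT$. The set $C$ is contained in $C'$ and in $\delta(a)$ for every $a\subseteq W'$. Hence $\nabla_{\bT}\subseteq\up C$, and $\Delta_{\bT}=\dn u_\gamma\subseteq\dn O$ as before.
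\end{proof}

\begin{proposition}\label{sigma}
Let $\Lambda$ be $\Sf$ or $\NS$. For every formula $\varphi$ of $\Lambda$, one can compute an $\mathcal L_\sim$-formula $\varphi^\sigma$ such that for all $\Lambda$-structures $\bT$
\[
\bT\models\varphi\ \Longrightarrow\ \RT\models\varphi^\sigma,
\]
and the converse holds when $\bT$ is tight.
\end{proposition}

\begin{proof}
For $\Sf$, let $\Sigma$ consist of the boxed subformulas of $\Box\varphi$, and put
\[
\varphi^\sigma:=\beta_\Sigma(\bar u,\bar z,\neg(q\vee\sn q))\to u_\varphi .
\]
By Proposition~\ref{rough}, the first component of $\neg(q\vee\sn q)$ ranges over the elements $\delta(c)^*$. The two claims now follow from the two items of Lemma~\ref{blok}.

For $\NS$, add a variable $y$ to $X$. Let $\Sigma$ consist of the boxed subformulas of $\Box\varphi^+$, $\Box f$ and $\Box(g\to\Box y)$, and put
\[
\varphi^\sigma:=\bigl[\beta_\Sigma(\bar u,\bar z,\bot)\wedge((q\vee\sn q)\to u_f)\wedge(u_y\to\gl(r))\wedge u_{g\to\Box y}\bigr]\to u_{\varphi^+}.
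\]

Suppose that $\RT$ refutes $\varphi^\sigma$. Let $h$, $d\in F$ and $e\in I$ be the first components of the premise, of $q\vee\sn q$ and of $\gl(r)$. Lemma~\ref{blok} with $c=1$ gives a valuation $v$ realising $\bar u$ on $h$. Then $d\wedge h\le v(f)$ and $v(g)\wedge h\le e$. Outside $h$, redefine $v$ so that each $p_i^+$ is false and each $p_i^-$ is true. Now $d\le v(f)$ and $v(g)\le e$, so $v$ is legal. It still realises $\bar u$ on $h$, and $h\not\le u_{\varphi^+}$. Hence $\bT\not\models\varphi$.

Conversely, let $\bT$ be tight, and let a legal $v$ refute $\varphi$. Choose for $v(y)$ an open element of $I$ above $v(g)$, and put $u_\psi:=v(\Box\psi)$. Then $u_f\in\nabla_{\bT}$, $u_y\in\Delta_{\bT}$ and $u_{g\to\Box y}=1$. As $\bB\models\Grz$, we have $\bB\models\RG$ and $\delta(c)^*=0$ for all $c$. So Lemma~\ref{blok} gives $\bar z$ with $\beta_\Sigma(\bar u,\bar z,0)=1$, and $\varphi^\sigma$ is refuted.
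\end{proof}

\section{Modal companions}

\subsection{The isomorphism theorems}

In this subsection either $\Lambda=\Sf$ and $L$ ranges over $\E\Nt$, or $\Lambda=\NS$ and $L$ ranges over $\E\Nf$. By Proposition~\ref{top}, $\rho\Lg\bT=\Lg\RT$. So $\rho$ maps $\E\Lambda$ into the corresponding lattice. Define
\[
\sigma_\Lambda L:=\{\varphi\mid\varphi^\sigma\in L\}.
\]

\begin{proposition}\label{main}
The $\Lambda$-companions of $L$ form the non-empty interval $[\tau_\Lambda L,\sigma_\Lambda L]$. The map $\sigma_\Lambda$ is an order isomorphism onto the set of logics that have a tight proper model, and its inverse is $\rho$.
\end{proposition}

\begin{proof}
By Proposition~\ref{sigma}, $\Lg\bT\subseteq\sigma_\Lambda\Lg\RT$, with equality for tight $\bT$. Thus $M\subseteq\sigma_\Lambda\rho M$ for all $M\in\E\Lambda$, with equality if $M$ has a tight proper model.

By (T2) and Proposition~\ref{exist}, $L=\Lg\RT$ for some tight $\bT$. So $\sigma_\Lambda L=\Lg\bT$ is a logic with a tight proper model, and $\rho\sigma_\Lambda L=L$. It is the greatest companion of $L$ by the previous paragraph. The remaining claims follow because $\rho$ and $\sigma_\Lambda$ are monotone.
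\end{proof}

\begin{theorem}\label{BE3}
Every $L\in\E\Nt$ has the least $\Sf$-companion $\tau_{\Sf}L$ and the greatest $\Sf$-companion
\[
\sigma_{\Sf}L=\RG+\{\Tb\varphi\mid\varphi\in L\}.
\]
The map $\sigma_{\Sf}\colon\E\Nt\to\E\RG$ is a lattice isomorphism with inverse $\rho$.
\end{theorem}

\begin{proof}
The logics with a tight proper model are precisely the extensions of $\RG$, so Proposition~\ref{main} gives the isomorphism. The logic $M=\tau_{\Sf}L+\RG$ lies between $\tau_{\Sf}L$ and $\sigma_{\Sf}L$. Therefore $\rho M=L$, and $M=\sigma_{\Sf}\rho M=\sigma_{\Sf}L$.
\end{proof}

In Nelson models gluts persist along the order, while in modal models they need not. The \emph{rule of persistent gluts} accounts for this difference:
\[
(\mathrm{PG})\qquad\frac{\Box(\gl(\psi)\to\Box\gl(q))\to\varphi}{\varphi},\qquad q\text{ occurs in neither $\varphi$ nor $\psi$.}
\]

\begin{theorem}\label{BE4}
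Every $L\in\E\Nf$ has the least $\NS$-companion $\tau_{\NS}L$ and the greatest $\NS$-companion $\sigma_{\NS}L$. The latter is the least extension of $\tau_{\NS}L+\NG$ closed under $(\mathrm{PG})$. The map $\sigma_{\NS}$ is an isomorphism from $\E\Nf$ onto the lattice of all extensions of $\NG$ closed under $(\mathrm{PG})$, with inverse $\rho$.
\end{theorem}

\begin{proof}
We show that $M\in\E\NS$ has a tight proper model if and only if it contains $\NG$ and is closed under (PG). The theorem then follows from Proposition~\ref{main} as in the previous proof.

Let $\bT=Tw(\bB,F,I)$ be tight, and let $v$ refute $\varphi$ in $\bT$. Choose an open $e\in I$ above $\pi_1v(\gl(\psi))$, and redefine $v(q):=(e,1)$. Then $v$ refutes the premise of (PG). So $\Lg\bT$ is closed under the rule, and it contains $\NG$.

Conversely, let $M\supseteq\NG$ be closed under (PG), with a proper model $\bT=Tw(\bB,F,I)$. Let $I_0$ be the ideal generated by the open elements of $I$. Then $\bT_0:=Tw(\bB,F,I_0)$ is a tight subalgebra of $\bT$, and hence a model of $M$. Let $\varphi(p_1,\dots,p_n)\notin M$. Using (PG) $n$ times with new variables $q_i$, we get
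\[
\Bigl(\bigwedge_i\Box(\gl(p_i)\to\Box\gl(q_i))\Bigr)\to\varphi\ \notin M .
\]
Take a refuting valuation $v$ in $\bT$, and let $h$ be the first component of the premise. It is open, and $h\not\le\pi_1v(\varphi)$. Replace each $v(p_i)=(a_i,b_i)$ by $(a_i\wedge h,\ b_i\vee\neg h)$. The new pair belongs to $\bT_0$, since the join of its components is above $a_i\vee b_i$ and their meet is below $\pi_1v(\Box\gl(q_i))$. Nothing has changed on $h$, so $\bT_0\not\models\varphi$. Thus $\Lg\bT_0=M$.
\end{proof}

Let $\varepsilon:=\gl(p)\to(q\vee\neg q)$. In a frame, this formula confines gluts to maximal points.

\begin{theorem}\label{norule}
The map $\sigma_{\NS}$ restricts to an isomorphism of $\E L$ onto the whole of $\E\sigma_{\NS}L$ if and only if $\varepsilon\in L$. In that case
\[
\sigma_{\NS}L=\tau_{\NS}L+\{\mathit{grz},\ \gl(p)\to\Box\gl(p)\}.
\]
\end{theorem}

\begin{proof}
Let $\bT=Tw(\bB,F,I)$ be a tight proper model of $\sigma_{\NS}L$, so that $L=\Lg\RT$. Then $\varepsilon\in L$ means that every open element of $I$ lies below every dense element of $\GB$.

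If so, each $a\in I$ satisfies $a\le\delta(a)$, and is therefore open. Hence $\gl(p)\to\Box\gl(p)\in\sigma_{\NS}L$. Every model of this formula and $\mathit{grz}$ is tight, as one sees by evaluating $p$ at $(a,1)$ for $a$ in its ideal. Both claims now follow from Proposition~\ref{main}.

If $\varepsilon\notin L$, there are an open $e\in I$ and a dense $d$ with $a:=e\wedge\neg d\ne0$. Note that $\Box a=0$. In the subalgebra $\bT':=Tw(\bB,F,\dn a)$, the first component of $\Box\gl(q)$ is always $0$. So $\bT'$ validates $\Box(\gl(p)\to\Box\gl(q))\to\neg\gl(p)$, but it refutes $\neg\gl(p)$ at $(a,1)$. Thus $\Lg\bT'$ extends $\sigma_{\NS}L$ and is not closed under (PG).
\end{proof}

The formula $\varepsilon$ belongs to $\Nt$. It also belongs to the Kleene logic $\Nf+\{\gl(p)\to(q\vee\sn q)\}$, as the substitution of $\neg q$ for $q$ shows. All the logics without $\BS$-companions found in \cite{An} extend the Kleene logic. Over $\NS$ they therefore satisfy the Blok--Esakia theorem with no additional rule.

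\subsection{Transfer of properties}

\begin{theorem}\label{transfer}
Let $\Lambda$ be any of the three bases, and let $L\in\E\Nf$. For all formulas $\varphi$ of $\Lambda$,
\[
\varphi\in\tau_\Lambda L\iff\varphi^\tau\in L .
\]
Each of decidability, the finite model property and Kripke completeness passes from $L$ to $\tau_\Lambda L$, and from any $\Lambda$-companion of $L$ to $L$.
\end{theorem}

\begin{proof}
If $\varphi\notin\tau_\Lambda L$, take a model $\bT$ of $\tau_\Lambda L$ refuting $\varphi$. By Propositions~\ref{top} and~\ref{tau}, $\RT$ is a model of $L$ refuting $\varphi^\tau$. Conversely, let a model $\cA$ of $L$ refute $\varphi^\tau$. Proposition~\ref{tau} gives $\bT$ with $\bT\not\models\varphi$ and $\RT\models L$, and then $\bT\models\tau_\Lambda L$. This proves the equivalence, and with it the preservation of decidability. If $\cA$ comes from a (finite) frame, so does $\bT$, which gives the other two properties.

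Let $M$ be a companion of $L$. Then $\Tb$ reduces $L$ to $M$. If the structure $\bT$ of a (finite) frame for $M$ refutes $\Tb\varphi$, then $\RT$ is a model of $L$ refuting $\varphi$, by Proposition~\ref{top}. It comes from a (finite) frame by Lemma~\ref{frames}.
\end{proof}

In particular, the Dummett--Lemmon conjecture holds for all the least companions found in \cite{An,VO}.

\begin{theorem}
The isomorphisms of Theorems~\ref{BE3} and~\ref{BE4} preserve and reflect decidability, the finite model property and tabularity. The first also preserves and reflects finite axiomatisability.
\end{theorem}

\begin{proof}
The maps $\varphi\mapsto\varphi^\sigma$ and $\Tb$ reduce $\sigma_\Lambda L$ and $L$ to each other. By Proposition~\ref{exist}, a finite model of $L$ is $\RT$ for a finite tight $\bT$, and $\Lg\bT=\sigma_\Lambda\Lg\RT$ by Proposition~\ref{sigma}. So the finite model property and tabularity are preserved. They are reflected because $\RT$ is finite whenever $\bT$ is. Finally, the finitely axiomatisable members of $\E\Nt$ and of $\E\RG$ are the compact elements of these lattices.
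\end{proof}

Theorems on classical modal logics now apply to Nelson's logic. Here is an example.

\begin{corollary}
For $n\ge1$, every extension of $\Nt$ containing the bounded width axiom $\bigvee_{i=0}^n(p_i\to\bigvee_{j\ne i}p_j)$ is Kripke complete.
\end{corollary}

\begin{proof}
Its least $\Sf$-companion has width at most $n$. All extensions of $\Sf$ of finite width are Kripke complete, by Fine's theorem \cite{Fine}. Apply Theorem~\ref{transfer}.
\end{proof}

\subsection{No isomorphism over $\BS$}

\begin{theorem}\label{nogo}
There is no $M\in\E\BS$, and hence no $M\in\E\Sf$, such that the lattices $\E M$ and $\E\Nf$ are isomorphic.
\end{theorem}

\begin{proof}
The lattices $\E\Nf$ and $\E\BS$ are dual to the lattices of subvarieties of the congruence-distributive varieties formed, up to isomorphism, by their structures \cite{Od,OL}. We work with these distributive lattices of varieties. Each has a single atom $V_0$, generated by the algebra $\{(0,1),(1,0)\}$.

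Call two covers $V,V'$ of $V_0$ \emph{linked} if $V\vee V'$ has a join-irreducible cover. Call $V$ \emph{branching} if it has two distinct join-irreducible covers. Consider the property
\begin{itemize}
\item[$(*)$] $V_0$ has three pairwise linked covers, one of which is branching.
\end{itemize}
If $(*)$ holds in a principal ideal of one of these lattices, it holds in the whole lattice. So it suffices to prove $(*)$ for $\Nf$ and to refute it for $\BS$. In both settings, let $\VN$ be generated by the one-point frame with $C=O=\varnothing$, and $\VB$ by the one-point frame with $C=O=W$.

\emph{The case of $\Nf$.} Let $\Vch$ be generated by the two-element chain with top $m$, with $C=\{m\}$ and $O=\varnothing$. By J\'onsson's lemma, a finite subdirectly irreducible algebra generates a join-irreducible variety, whose lower cover is generated by its proper subalgebras and quotients. These can be read off from (T1). We find that $\Vch,\VN,\VB$ cover $V_0$, and that the following frames give join-irreducible covers:
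\begin{itemize}
\item of $\VN\vee\VB$, the point with $C=\varnothing$ and $O=W$;
\item of $\Vch\vee\VN$, the two-element chain with $C=O=\varnothing$;
\item of $\Vch\vee\VB$, the two-element chain with $C=O=\{m\}$;
\item of $\Vch$, both the three-element chain and the three-element fork, where $C$ is the set of maximal points and $O=\varnothing$.
\end{itemize}
So $(*)$ holds.

\emph{The case of $\BS$.} Let $\Vch$ and $\Vcl$ be generated by the $\Sf$-structures of the two-element chain and the two-element cluster. Let $Tw(\bB,F,I)$ belong to a variety $V$; then so does the $\Sf$-structure over $\bB$. It is well known \cite{CZ} that $V\supseteq\Vch$ if $\bB\not\models\mathsf{S5}$, and that $V\supseteq\Vcl$ if $\bB\models\mathsf{S5}$ and $\Box$ is not the identity.

Suppose that $\bB\models\mathsf{S5}$, so that open and closed elements coincide. If $F\ne\{1\}$, factor by $\up\neg d$ for an open $d\in F\setminus\{1\}$. We obtain a non-trivial structure containing $(0,0)$, and so $V\supseteq\VN$. If $I\ne\{0\}$, factoring by $\up e$ for a closed $e\in I\setminus\{0\}$ similarly gives $V\supseteq\VB$.

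Consequently the covers of $V_0$ are among $\Vch,\Vcl,\VN,\VB$. A join-irreducible cover of one of them contains none of the other three. For $\VN$ it would consist of structures with trivial $\Box$ and $I=\{0\}$, and these already lie in $\VN$. So $\VN$ has no such cover, and likewise $\VB$ has none. For $\Vcl$ it is a variety of $\mathsf{S5}$-algebras, and these varieties form a chain. Thus only $\Vch$ can be branching, and $(*)$ would require it to be linked with $\VN$ or with $\VB$.

Let $V'$ be $\VN$ or $\VB$, and suppose that $V$ is a join-irreducible cover of $\Vch\vee V'$. All proper subvarieties of $V$ lie in $\Vch\vee V'$. So $V$ is generated by a single structure $Tw(\bB,F,I)$ with $\bB$ subdirectly irreducible. Let $d$ be the greatest open element of $\bB$ other than $1$. As $V\supseteq\Vch$, we have $d\ne0$. Then $d^*\le d$, so $\Diamond d=1$.

If $V'=\VN$, then $F\ne\{1\}$ and hence $d\in F$. In this case put $\bT':=Tw(\bB,\up d,\{0\})$ and $\theta:=p\vee\sn p$. If $V'=\VB$, then $I\ne\{0\}$ and hence $\neg d\in I$. In this case put $\bT':=Tw(\bB,\{1\},\dn\neg d)$ and $\theta:=\neg\gl(p)$.

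In either case $\bT'\in V$, and $\bT'$ validates $\Diamond\theta$ and refutes $\theta$. Since $\Diamond\theta$ fails in $V'$, the variety generated by $\bT'$ omits $V'$, and therefore lies in $\Vch\vee V'$. By distributivity it lies in $\Vch$. But $\theta$ is valid in $\Vch$, a contradiction.
\end{proof}

We close with three questions that remain open.
\begin{enumerate}[1.]
\item Is $\sigma_{\NS}L$ finitely axiomatisable without (PG) whenever $L$ is finitely axiomatisable?
\item Is $\E\Nf$ isomorphic, by a map other than $\sigma_{\NS}$, to the lattice of all extensions of some $M\in\E\NS$?
\item Is every $\Nf$-extension of finite width Kripke complete?
\end{enumerate}

\end{document}
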